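\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Closed surfaces have no Fourier frames]{An elementary proof that closed surfaces have no Fourier frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fourier frames, surface measures, Gaussian curvature.}

\begin{abstract}
Iosevich, Lai, Liu and Wyman proved that there is no Fourier frame for the surface measure of a smooth convex body with positive Gaussian curvature. We give a short, self-contained proof that uses one change of variables, Fourier inversion and dominated convergence. It needs no stationary phase expansion, no Morse lemma and no counting of frequencies. A separate argument then extends the theorem to every smooth closed hypersurface, with no assumption of convexity or curvature.
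\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Given a finite positive Borel measure $\mu$ on $\R^d$ and $f\in L^2(\mu)$, write $\widehat{f\,d\mu}(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}\,d\mu(x)$. A countable set $\Lambda\subset\R^d$ is a {\it frame-spectrum} for $\mu$ if, for some $0<A\le B<\infty$,
\begin{equation}\label{frame}
A\|f\|_{L^2(\mu)}^2\le\sum_{\lambda\in\Lambda}|\widehat{f\,d\mu}(\lambda)|^2\le B\|f\|_{L^2(\mu)}^2,\qquad\forall\,f\in L^2(\mu).
\end{equation}
The exponentials with frequencies in $\Lambda$ are then called a {\it Fourier frame}, a notion that goes back to Duffin and Schaeffer \cite{DS}.

Lebesgue measure on a set of finite measure always has a Fourier frame \cite{NOU}. A singular measure need not have one; see \cite{LL,DLT} for recent fractal examples. Lev \cite{Lev} constructed frames on small spherical caps and asked about the whole sphere. His question is a case of the following.

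\medskip
{\bf (Qu):} Can the surface measure of a smooth closed hypersurface admit a Fourier frame?
\medskip

Here and below $d\ge2$, {\it smooth} means $C^\infty$, and {\it closed} means compact, embedded in $\R^d$ and without boundary.

Iosevich, Lai, Liu and Wyman \cite{ILLW} gave a negative answer for convex surfaces of positive curvature. They showed that the sum of $|\lambda|^{-(d-1)}$ over the nonzero points of a frame-spectrum would both converge and diverge. Their proof of convergence integrates Herz's asymptotic formula over balls, using the coarea formula and a geometric estimate for the dual norm. Their proof of divergence splits off the high frequencies, bounds the counting function of $\Lambda$ from below, and sums by parts.

The simplest earlier proof that we know is due to Chen and Liu \cite{CL}, and it also covers immersed surfaces of nonvanishing curvature. They test the upper frame bound on finitely many localized functions, which removes the integration over balls. They still need the stationary phase expansion, with Morse coordinates and a remainder that are uniform as the critical point moves, and they take the divergence argument from \cite{ILLW}. More recently, Fan and Liu \cite{FL} treated convex surfaces of finite type with at most one vanishing principal curvature at each point.

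\subsection{Main Results}
Our aim is an elementary proof of the main theorem of \cite{ILLW}.

\begin{theorem}\label{main}
Suppose that the boundary of a convex body $K\subset\R^d$ is smooth and has positive Gaussian curvature at every point. Then its surface measure $\sigma$ has no Fourier frame.
\end{theorem}

We keep the convergence--divergence scheme of \cite{ILLW} and the localized test functions of \cite{CL}. The simplification lies in the proofs of the two statements that carry the work.

\begin{theorem}\label{diverge}
Let $0<\gamma<d$, and suppose that some nonzero $f\in L^2(\mu)$ satisfies $|\widehat{f\,d\mu}(\xi)|^2\le C|\xi|^{-\gamma}$ for all $\xi\ne0$. If $\Lambda$ satisfies the lower bound in \eqref{frame}, then
$$\sum_{\lambda\in\Lambda}(1+|\lambda|)^{-\gamma}=\infty.$$
\end{theorem}

\begin{theorem}\label{local}
Let $\sigma$ be the surface measure of a smooth closed hypersurface, and let $\omega$ be a unit normal at a point of nonzero Gaussian curvature. Then there are $f\in L^2(\sigma)$, an open cone $\Gamma\ni\omega$ and constants $C,c,L>0$ such that
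\begin{align}
|\widehat{f\,d\sigma}(\xi)|^2&\le C|\xi|^{-(d-1)}&&\text{for all }\xi\neq0,\label{upper}\\
|\widehat{f\,d\sigma}(\xi)|^2&\ge c\,|\xi|^{-(d-1)}&&\text{for all }\xi\in\Gamma\text{ with }|\xi|>L.\label{lower}
\end{align}
\end{theorem}

Theorem \ref{diverge} is a version of \cite[Theorem 1.3]{ILLW}; the freedom to choose $f$ was noted in \cite{CL}. As in \cite{ILLW} we average over modulations, but dominated convergence then finishes the proof at once.

Theorem \ref{local} is a known consequence of stationary phase \cite{CL,FL}. We read both bounds off an exact formula for $|\widehat{f\,d\sigma}|^2$. The point is that the phase of the {\it squared} integral becomes bilinear after a single change of variables that does not depend on $\xi$. There is then no critical point to follow, no Gaussian integral to evaluate and no remainder to estimate. Squaring is a standard way to obtain the upper bound \cite[Chapter 8]{SS}, and the substitution is Kuranishi's trick from the theory of pseudodifferential operators (see \cite{Ho}). Together they give the lower bound as well.

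With one further idea we can answer {\bf (Qu)} completely.

\begin{theorem}\label{general}
The surface measure of a smooth closed hypersurface in $\R^d$ never has a Fourier frame.
\end{theorem}

To our knowledge this is new. For closed surfaces it removes the convexity, finite type and curvature hypotheses of \cite{FL}. It is shown there that \eqref{lower} can fail near a point where two principal curvatures vanish. We avoid this obstacle by using Theorem \ref{local} at only one point.

Section 2 proves Theorems \ref{diverge} and \ref{local}, and Section 3 deduces Theorem \ref{main}. Section 4 proves Theorem \ref{general} and is not needed for Theorem \ref{main}.

\section{Proof of Theorems \ref{diverge} and \ref{local}}

Put $n=d-1$. Let $B_R(x)$ be the closed ball of radius $R$ about $x$, and let $B_R=B_R(0)$. By $X\lesssim Y$ we mean $X\le CY$ with $C$ independent of the points, frequencies and radii involved.

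\medskip
\noindent{\bf Proof of Theorem \ref{diverge}.}
For all $\lambda\in\R^d$ and $R>0$,
\begin{equation}\label{average}
\frac1{|B_R|}\int_{B_R}|\lambda-\xi|^{-\gamma}\,d\xi\lesssim(R+|\lambda|)^{-\gamma}.
\end{equation}
Indeed, if $|\lambda|>2R$ then $|\lambda-\xi|\ge|\lambda|/2$ on $B_R$. Otherwise the integral is at most $\int_{B_{3R}}|\xi|^{-\gamma}d\xi\lesssim R^{d-\gamma}$.

Apply the lower frame bound to $f(x)e^{2\pi i\xi\cdot x}$ and average over $\xi\in B_R$:
\begin{equation}\label{modulate}
A\|f\|_{L^2(\mu)}^2\le\sum_{\lambda\in\Lambda}\frac1{|B_R|}\int_{B_R}|\widehat{f\,d\mu}(\lambda-\xi)|^2\,d\xi\lesssim\sum_{\lambda\in\Lambda}(R+|\lambda|)^{-\gamma}.
\end{equation}
If the last sum were finite for $R=1$, it would tend to $0$ as $R\to\infty$ by dominated convergence. This is impossible since $f\ne0$. \qquad$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{local}.}
After a rigid motion, the given point is the origin and $\omega=(0,\dots,0,1)$. Near the origin the surface is the graph of a smooth function $\varphi$ of $n$ variables, with $\nabla\varphi(0)=0$ and with invertible Hessian $H$ at $0$. For $x,y\in\R^n$ near $0$, set
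$$
u=x-y,\qquad p=\int_0^1\nabla\varphi\big(y+t(x-y)\big)\,dt,
$$
so that
$$\varphi(x)-\varphi(y)=u\cdot p.$$
The map $(x,y)\mapsto(u,p)$ fixes the origin. Its derivative there is $(x,y)\mapsto(x-y,\frac12H(x+y))$, which is invertible. Hence, for a small open ball $V$ about $0$, it is a diffeomorphism of $V\times V$ onto an open set on which $|p|\le1$.

Take a real $\psi\in C_c^\infty(V)$ with $\psi(0)\ne0$. Let $f=\psi/\sqrt{1+|\nabla\varphi|^2}$ on the graph over $V$, and $f=0$ on the rest of the surface. For $\xi=(\eta,\tau)\in\R^n\times\R$,
\begin{equation}\label{identity}
\begin{aligned}
|\widehat{f\,d\sigma}(\xi)|^2&=\iint e^{-2\pi i[\eta\cdot(x-y)+\tau(\varphi(x)-\varphi(y))]}\,\psi(x)\psi(y)\,dx\,dy\\
&=\iint e^{-2\pi iu\cdot(\eta+\tau p)}\,a(u,p)\,du\,dp\\
&=\int_{|p|\le1}b(\eta+\tau p,\,p)\,dp.
\end{aligned}
\end{equation}
Here $a=\psi(x)\psi(y)\,|\det\partial(x,y)/\partial(u,p)|$ belongs to $C_c^\infty(\R^{2n})$ and has $a(0,0)>0$, and
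$$b(q,p)=\int e^{-2\pi iu\cdot q}a(u,p)\,du.$$
The function $b$ is continuous and vanishes for $|p|>1$. Integration by parts gives $|b(q,p)|\lesssim(1+|q|)^{-n-1}$. When $\tau\ne0$, the substitution $q=\eta+\tau p$ turns \eqref{identity} into
\begin{equation}\label{rescaled}
|\tau|^n\,|\widehat{f\,d\sigma}(\xi)|^2=\int_{\R^n}b\Big(q,\frac{q-\eta}{\tau}\Big)\,dq.
\end{equation}

The right side of \eqref{rescaled} is bounded, which gives \eqref{upper} for $|\eta|<2|\tau|$. For $|\eta|\ge2|\tau|$ we have $|\eta+\tau p|\ge|\eta|/2\gtrsim|\xi|$ in \eqref{identity}, which gives the better bound $|\widehat{f\,d\sigma}(\xi)|^2\lesssim(1+|\xi|)^{-n-1}$.

Now let $1/\tau\to0$ and $\eta/\tau\to0$. By dominated convergence and Fourier inversion, the right side of \eqref{rescaled} tends to
$$\int_{\R^n}b(q,0)\,dq=a(0,0)>0.$$
So there is $\kappa>0$ such that it exceeds $a(0,0)/2$ whenever $|1/\tau|<\kappa$ and $|\eta/\tau|<\kappa$. This proves \eqref{lower} with $\Gamma=\{|\eta|<\kappa|\tau|\}$. \qquad$\Box$

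\section{Proof of Theorem \ref{main}}

Assume that $\Lambda$ is a frame-spectrum for $\sigma$. Every unit vector $\omega$ is normal to $\partial K$ at a point where $x\cdot\omega$ is maximal, so Theorem \ref{local} applies to every $\omega$. By compactness of the unit sphere, finitely many of the resulting cones cover $\R^d\setminus\{0\}$. Let $f_1,\dots,f_m$ be the corresponding functions. For $L$ large, \eqref{lower} and the upper frame bound give
$$
\sum_{\lambda\in\Lambda,\,|\lambda|>L}|\lambda|^{-n}\lesssim\sum_{j=1}^m\sum_{\lambda\in\Lambda}|\widehat{f_j\,d\sigma}(\lambda)|^2\le B\sum_{j=1}^m\|f_j\|_{L^2(\sigma)}^2<\infty.
$$
The set $\Lambda\cap B_L$ is finite. Indeed, $\widehat\sigma$ is continuous and $\widehat\sigma(0)>0$, so at an accumulation point $\xi$ of $\Lambda$ the upper frame bound would fail for $e^{2\pi i\xi\cdot x}$. Thus $\sum_{\lambda\in\Lambda}(1+|\lambda|)^{-n}<\infty$. But $f_1$ is nonzero and satisfies \eqref{upper}, so this contradicts Theorem \ref{diverge} with $\gamma=n$. \qquad$\Box$

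\section{Arbitrary closed surfaces: Proof of Theorem \ref{general}}

Let $S$ be a smooth closed hypersurface with surface measure $\sigma$. All sums in this section run over $\lambda\in\Lambda$. The next lemma, proved at the end of the section, takes the place of the covering argument above.

\begin{lemma}\label{caps}
If $\Lambda$ satisfies the upper bound in \eqref{frame} for $\sigma$, then
$$\sum_{|\lambda|\le r^2}(r+|\lambda|)^{-n}\lesssim1,\qquad\forall\,r\ge1.$$
\end{lemma}

\noindent{\bf Proof of Theorem \ref{general}.}
Assume that $\Lambda$ is a frame-spectrum, and put $N(R)=\#(\Lambda\cap B_R)$. Lemma \ref{caps} gives $N(R)\lesssim R^n$ for $R\ge1$, and hence $\sum_{|\lambda|>1}|\lambda|^{-n-1}<\infty$. We first show that also $N(R)\gtrsim R^n$ for large $R$.

At a point of $S$ farthest from the origin, $S$ touches a sphere from inside, so its Gaussian curvature is nonzero. Apply Theorem \ref{local} at this point. We use the coordinates and the cone $\Gamma=\{|\eta|<\kappa|\tau|\}$ from its proof. By \eqref{lower} and the upper frame bound,
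$$\sum_{\lambda\in\Gamma,\,|\lambda|>L}|\lambda|^{-n}<\infty.$$

Repeat the construction with $V$ so small that also $|p|\le\kappa/4$. This gives a nonzero $g\in L^2(\sigma)$ that satisfies \eqref{upper}. Outside the closed cone $\Gamma'=\{|\eta|\le\kappa|\tau|/2\}$ we now have $|\eta+\tau p|\ge|\eta|/2\gtrsim|\xi|$, so \eqref{identity} yields
$$|\widehat{g\,d\sigma}(\xi)|^2\lesssim|\xi|^{-n-1},\qquad\xi\notin\Gamma'.$$
Fix $0<\theta<1/2$ smaller than the distance between $\Gamma'$ and the compact set of unit vectors outside $\Gamma$. If $|\xi|\le\theta R$ and $|\lambda|>R$, then $|\lambda-\xi|\ge|\lambda|/2$. If moreover $\lambda\notin\Gamma$, then $\lambda-\xi\notin\Gamma'$.

Apply the first inequality of \eqref{modulate} to $g$ and the ball $B_{\theta R}$, and use \eqref{average} for the terms with $|\lambda|\le R$. We obtain
$$
1\lesssim\frac{N(R)}{R^n}+\sum_{\lambda\in\Gamma,\,|\lambda|>R}|\lambda|^{-n}+\sum_{|\lambda|>R}|\lambda|^{-n-1}.
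$$
Both sums tend to $0$ as $R\to\infty$, so $N(R)\gtrsim R^n$ for all large $R$. Therefore, for large $r$,
$$
\sum_{|\lambda|\le r^2}(r+|\lambda|)^{-n}\ge\sum_{|\lambda|\le r^2}\int_{|\lambda|}^{r^2}\frac{n\,dt}{(r+t)^{n+1}}=\int_0^{r^2}\frac{nN(t)\,dt}{(r+t)^{n+1}}\gtrsim\int_r^{r^2}\frac{dt}t.
$$
The last integral equals $\log r$, which contradicts Lemma \ref{caps}. \qquad$\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{caps}.}
We test on small caps, as in Knapp's example, and average over their centers. Testing on a single ball to bound $N(R)$ is an argument of Shi, recalled in \cite[Section 2]{LL}.

Let $\nu$ be a smooth unit normal field on $S$. Since $S$ is smooth and compact, there is $C_0$ such that
$$
|\nu(x)-\nu(y)|\le C_0|x-y|,\qquad|\nu(x)\cdot(y-x)|\le C_0|x-y|^2
$$
for all $x,y\in S$. Also $\sigma(B_t(x))\gtrsim t^n$ for $x\in S$ and $0<t\le1$. Fix $0<\epsilon<1$ with $C_0(\epsilon+\epsilon^2)\le1/6$, and put $\delta=\epsilon/r$.

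For each $\lambda\in\Lambda\cap B_{r^2}$ choose a point $x_\lambda\in S$ at which $\lambda\cdot x$ is maximal, so that $\lambda=\pm|\lambda|\nu(x_\lambda)$. Define
$$U_\lambda=S\cap B_{r/(r+|\lambda|)}(x_\lambda).$$
If $x\in U_\lambda$ and $y\in S\cap B_\delta(x)$, then
$$
\begin{aligned}
|\lambda\cdot(y-x)|&\le|\lambda|\,|\nu(x_\lambda)-\nu(x)|\,\delta+|\lambda|\,|\nu(x)\cdot(y-x)|\\
&\le C_0(r\delta+r^2\delta^2)\le\tfrac16.
\end{aligned}
$$
Thus $\cos(2\pi\lambda\cdot(y-x))\ge1/2$, and so
$$
\Big|\int_{B_\delta(x)}e^{-2\pi i\lambda\cdot y}\,d\sigma(y)\Big|\ge\frac12\,\sigma(B_\delta(x)),\qquad x\in U_\lambda.
$$
The upper frame bound for the indicator function of $B_\delta(x)$ now shows that each $x\in S$ lies in at most $4B/\sigma(B_\delta(x))\lesssim r^n$ of the sets $U_\lambda$. Integrating over $x\in S$, we get
$$
\sum_{|\lambda|\le r^2}\Big(\frac r{r+|\lambda|}\Big)^n\lesssim\sum_{|\lambda|\le r^2}\sigma(U_\lambda)\lesssim r^n.
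$$
Dividing by $r^n$ proves the lemma. \qquad$\Box$

\end{document}
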